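\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maindual}{Main Theorem (dual form)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sub}{\subseteq}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pwmf}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\oca}{\ensuremath{\mathsf{OCA}}}
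\newcommand{\ma}{\ensuremath{\mathsf{MA}}}

\begin{document}

\title[Universal flows of topological groups]{Universal flows of topological groups and automorphisms of $\pwmf$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05, 03E35, Secondary: 54H11, 54D40, 03E50}
\keywords{Universal flows, equivariant compactifications, Continuum Hypothesis, Open Coloring Axiom}

\begin{abstract}
For every second countable group $G$ we exhibit a $G$-flow of weight $\leq\cc$ that maps onto every $G$-flow of weight $\leq\aleph_1$ or $<\pp$. Under \ch\ this flow is universal. This extends a theorem stated by Brian for countable discrete groups, and also corrects it: the flow $(G\times\w)^*$ that he proposed works if and only if $G$ is locally finite. Under \ch\ or \ma, we determine exactly which topological groups have a universal flow of weight $\leq\cc$.

On the dual side, \ch\ implies that $\pwmf$ has a universal automorphism but no trivial one, and \oca\ implies that it has none at all.
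\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group. By a \emph{$G$-flow} we mean a nonempty compact Hausdorff space with a jointly continuous action of $G$. A flow $X$ is a \emph{quotient} of a flow $Z$ if some continuous equivariant map takes $Z$ onto $X$. A \emph{universal flow of weight $\leq\kappa$} is a flow of weight $\leq\kappa$ that has all such flows among its quotients.

Let $\beta_G(G\times\w)$ be the largest compactification of $G\times\w$ to which the action $g(h,n)=(gh,n)$ extends continuously. Removing the closures of the rows leaves a flow
$$(G\times\w)^\sharp=\beta_G(G\times\w)\setminus\textstyle\bigcup_{n\in\w}\overline{G\times\{n\}}.$$

\begin{maintheorem}
Let $G$ be a second countable topological group.
\begin{enumerate}
\item Every $G$-flow of weight $\leq\aleph_1$, and every $G$-flow of weight $<\pp$, is a quotient of $(G\times\w)^\sharp$.
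\item Under \ch, $(G\times\w)^\sharp$ is a universal $G$-flow of weight $\leq\cc$. If $G$ is countable and discrete, its underlying space is then $\w^*$.
\end{enumerate}
\end{maintheorem}

Here $\pp$ is the pseudo-intersection number, which equals $\cc$ under Martin's Axiom (\ma). The theorem covers all Polish groups. For $G=\R$ it answers the first half of \cite[Question 2.6]{Brian}, which asks whether there can be a universal $\R$-flow of weight $\cc$.

Our starting point is the Main Theorem of Brian's paper \cite{Brian}. It asserts that, for countable discrete $G$, every $G$-flow of weight $\leq\aleph_1$ is a quotient of the whole Stone--\v{C}ech remainder $(G\times\w)^*$. That assertion fails for $G=\Z$. An infinite subset of $\Z\times\w$ that is invariant modulo a finite set contains a half-row, and there are only countably many half-rows. So $(\Z\times\w)^*$ has no uncountable disjoint family of invariant clopen sets. Hence the one-point compactification of a discrete space of size $\aleph_1$, with $\Z$ acting as the identity, is not a quotient of it.

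The next theorem gives the exact range of Brian's assertion, and shows that no other action on a countable set does better. An autohomeomorphism of $\w^*$, or an automorphism of $\pwmf$, is \emph{trivial} if it is induced by a \emph{mod-finite permutation}, that is, a bijection between cofinite subsets of $\w$.

\begin{theorem}\label{thm:lf}
For a countable discrete group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is locally finite.
\item Every $G$-flow of weight $\leq\aleph_1$ is a quotient of $(G\times\w)^*$.
\item Every $G$-flow of weight $\leq\aleph_1$ is a quotient of one fixed action of $G$ on $\w^*$ by trivial autohomeomorphisms.
\end{enumerate}
\end{theorem}

One would like to drop all hypotheses on $G$ and conclude that under \ch\ every group has a universal flow of weight $\leq\cc$. This is false, and we find the dividing line.

\begin{theorem}\label{thm:groups}
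Assume $2^{<\cc}=\cc$, which follows from \ch\ and from \ma. A topological group $G$ of weight $\leq\cc$ has a universal flow of weight $\leq\cc$ if and only if, for every neighborhood $V$ of the identity, fewer than $\cc$ sets of the form $VgV$ cover $G$.
\end{theorem}

Theorem~\ref{thm:char} gives a criterion for groups of arbitrary weight. Some set-theoretic assumption is needed here: as observed in \cite[Theorem 1.1]{Brian}, a result of Dow and Hart \cite{DH1} makes it consistent that no group has a universal flow of weight $\leq\cc$. For separable groups, Proposition~\ref{prop:sep} identifies exactly what must be assumed.

Stone duality turns $\Z$-flows on $\w^*$ into automorphisms of $\pwmf$. An automorphism $\varphi$ \emph{embeds} in an automorphism $\psi$ if $j\circ\varphi=\psi\circ j$ for some self-embedding $j$ of $\pwmf$. We call $\psi$ \emph{universal} if all automorphisms embed in it.

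\begin{maindual}\
\begin{enumerate}
\item Under \ch, $\pwmf$ has a universal automorphism. No universal automorphism is trivial, or even embeds in a trivial one.
\item Under \oca, $\pwmf$ has no universal automorphism.
\end{enumerate}
\end{maindual}

Thus the existence of a universal automorphism is independent of \zfc. Part (1) corrects the dual form of the theorem in \cite{Brian}, where the universal automorphism is claimed to be trivial. Parts (1) and (2), with their proofs, give negative answers to the three questions in \cite[Section 3.6]{Brian}. The closest later work that we know of is by Brian and Farah \cite{BF}. It concerns conjugacy of trivial automorphisms, and shows that those with infinitely many infinite orbits are not countably saturated.

Section~\ref{sec:lemma} states a lemma about first-order structures and deduces the Main Theorem from it. Section~\ref{sec:groups} proves Theorem~\ref{thm:groups}. Section~\ref{sec:auto} proves Theorem~\ref{thm:lf} and the dual form. The lemma is proved in Section~\ref{sec:proof}. Throughout, ``almost all'' means all but finitely many.

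\section{The main lemma}\label{sec:lemma}

\subsection{Equivariant remainders}

For a $G$-flow $X$, let $C(X)$ be the algebra of continuous real functions on $X$, with the supremum norm and the action $(gf)(x)=f(g^{-1}x)$. By Gelfand duality, flows correspond to such algebras with norm-continuous actions. The flow $X$ is a quotient of $Z$ if and only if there is an equivariant unital isometric algebra embedding $C(X)\to C(Z)$.

For a space $Y$, let $\E(G\times Y)$ be the algebra of bounded continuous functions $u:G\times Y\to\R$ such that $\|gu-u\|\to0$ as $g\to1$, where $(gu)(h,y)=u(g^{-1}h,y)$. Its spectrum is the flow $\beta_G(G\times Y)$. For $Y=\w$ the closure of each row is clopen and invariant, and
$$C\big((G\times\w)^\sharp\big)=\E(G\times\w)/J,\qquad \|u+J\|=\limsup_{k\to\infty}\,\sup_{g\in G}|u(g,k)|,$$
where $J$ is the ideal on which this $\limsup$ vanishes. If $G$ is separable then $|\E(G\times\w)|\leq\cc$, so $(G\times\w)^\sharp$ has weight $\leq\cc$. If $G$ is discrete then $(G\times\w)^\sharp=(\beta G\times\w)^*$. Related constructions appear in Zucker's work on ultracoproducts of flows \cite{Zucker}.

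\subsection{The main lemma and the main theorem}

\begin{definition}
A \emph{finite reflection} of a first-order structure $A$ is a sequence of maps $e_n:A\to A$, each with finite range, such that for every formula $\varphi$ and tuple $\bar a$,
$$A\models\varphi(\bar a)\quad\text{implies}\quad A\models\varphi(e_n(\bar a))\ \text{ for almost all }n.$$
\end{definition}

\begin{theorem}[the Main Lemma]\label{thm:lemma}
Every structure in a countable language whose size is $\leq\aleph_1$ or $<\pp$ has a finite reflection.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Fix a countable dense subgroup $\Gamma$ of $G$ and a base $\{V_i:i\in\w\}$ of symmetric neighborhoods of $1$. Let $X$ be a $G$-flow of weight $\leq\aleph_1$ or $<\pp$. Choose a dense $\Gamma$-invariant subring $A$ of $C(X)$ that contains the rational constants and has size $\leq\aleph_1$ or $<\pp$. Regard $A$ as a structure with the ring operations, the rational constants, a function symbol for each $\gamma\in\Gamma$, and the unary predicates
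$$\|f\|\leq q\qquad\text{and}\qquad \sup_{v\in V_i}\|vf-f\|\leq q\qquad(q\in\mathbb Q,\ i\in\w).$$
Let $\langle e_n\rangle$ be a finite reflection of $A$. The first family of predicates and their negations give
\begin{equation}\label{eq:norm}
\lim_{n\to\infty}\|e_n(f)\|=\|f\|\qquad\text{for every }f\in A.
\end{equation}
Choose a finite nonempty $P_n\sub X$ on which each function in the range of $e_n$ attains its norm. List the pairs $(n,x)$ with $x\in P_n$, without repetition, as $(n_k,x_k)$ for $k\in\w$. Then $n_k\to\infty$. For $f\in A$ define
$$\hat f(g,k)=e_{n_k}(f)(gx_k).$$

We check that $\hat f\in\E(G\times\w)$. It is bounded by \eqref{eq:norm}. Given a rational $q>0$, choose $i$ with $\sup_{v\in V_i}\|vf-f\|\leq q$. The same inequality holds for almost all of the $e_n(f)$. Shrinking $V_i$ to accommodate the remaining ones gives a neighborhood $V$ of $1$ with $\|v\hat f-\hat f\|\leq q$ for all $v\in V$.

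Fix $f,f'\in A$, $\gamma\in\Gamma$ and $q\in\mathbb Q$. For almost all $n$,
\begin{equation}\label{eq:hom}
\begin{aligned}
e_n(f+f')&=e_n(f)+e_n(f'), &\qquad e_n(q)&=q,\\
e_n(ff')&=e_n(f)e_n(f'), & e_n(\gamma f)&=\gamma e_n(f).
\end{aligned}
\end{equation}
Hence $f\mapsto\hat f+J$ is a $\Gamma$-equivariant ring homomorphism that fixes the rationals. By the choice of the $P_n$ and \eqref{eq:norm},
$$\|\hat f+J\|=\limsup_n\|e_n(f)\|=\|f\|.$$
So this map extends to a unital isometric embedding of $C(X)$. The extension is $G$-equivariant, because $\Gamma$ is dense and both actions are continuous. This proves (1).

The first assertion of (2) follows at once. For the second, \ch\ implies that every zero-dimensional, locally compact, $\sigma$-compact, noncompact space of weight $\leq\cc$ has remainder homeomorphic to $\w^*$ \cite[Theorem 1.2.6]{vM}. This applies to $\beta G\times\w$.
\end{proof}

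The bounds in (1) cannot be raised to $\leq\aleph_2$ or to $\leq\pp$ in \zfc, even for $G=\{1\}$. Indeed, \oca\ is consistent with $\pp=\cc=\aleph_2$, and it implies that the measure algebra does not embed in $\pwmf$ \cite{DH2}.

The second half of \cite[Question 2.6]{Brian} asks whether $(\R\times\w)^*$ is universal under \ch. It is not. The indicator of a nonempty clopen subset of $(\R\times\w)^*$ extends to a bounded continuous function on $\R\times\w$ that omits the value $\frac12$ off a compact set. By connectedness, the clopen set contains the remainder of some half-row. So this space does not map onto the one-point compactification of an uncountable discrete space.

\begin{question}
Does part (1) of the Main Theorem hold for all separable groups?
\end{question}

\subsection{A few comments on the proof}

For $G=\{1\}$ the Main Theorem is Parovi\v{c}enko's theorem \cite{Par}, together with its extension to weights below $\cc$ under \ma\ by van Douwen and Przymusi\'nski \cite{vDP}. The Main Lemma is a finite-range version of a known fact, that structures of size $\aleph_1$ embed in reduced powers of their countable elementary substructures; compare \cite{KS}.

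The maps $e_n$ play the part of the ``avatars'' in \cite{Brian}, a device that goes back to \cite{DH1}. In the successor step of the proof in \cite{Brian}, the avatars change from one finite block of indices to the next. The verification there needs almost every index to lie in the same block as its image under a given group element. This is impossible when that element has an infinite orbit. In $(G\times\w)^\sharp$ a single map $e_n$ serves a whole row, so the difficulty does not arise.

\section{Groups that have universal flows}\label{sec:groups}

\subsection{Separable groups}

Mere existence of a universal flow, as opposed to universality of a specific one, is a soft matter for separable groups.

\begin{proposition}\label{prop:sep}
A separable group $G$ has a universal flow of weight $\leq\cc$ if and only if some compact Hausdorff space of weight $\leq\cc$ maps onto all nonempty compact Hausdorff spaces of weight $\leq\cc$.
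\end{proposition}

\begin{proof}
For necessity, consider flows on which $G$ acts as the identity. Conversely, let $Y$ be such a space. A function $u\in\E(G\times Y)$ is determined by its sections $u(\gamma,\cdot)\in C(Y)$ for $\gamma$ in a countable dense set. So $\beta_G(G\times Y)$ has weight $\leq\cc$. If $X$ is a flow and $q:Y\to X$ is a continuous surjection, then sending $f$ to the function $(g,y)\mapsto f(gq(y))$ embeds $C(X)$ equivariantly in $\E(G\times Y)$.
\end{proof}

\subsection{Pseudonorms}

A \emph{pseudonorm} on $G$ is a continuous function $\ell:G\to[0,1]$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Its \emph{density} is the density of $G$ in the pseudometric $\ell(h^{-1}g)$. Every neighborhood of $1$ contains $\{g:\ell(g)<1\}$ for some pseudonorm $\ell$ \cite[Section 3.3]{AT}.

Let $\kappa$ be an infinite cardinal. If $X$ is a flow of weight $\leq\kappa$ and $f:X\to[0,1]$ is continuous, then $\ell_f(g)=\|gf-f\|$ is a pseudonorm of density $\leq\kappa$. Conversely, a pseudonorm $\ell$ of density $\leq\kappa$ gives a flow of weight $\leq\kappa$, namely
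$$L_\ell=\{u\in[0,1]^G:|u(g)-u(h)|\leq\ell(h^{-1}g)\text{ for all }g,h\},$$
with $(gu)(h)=u(g^{-1}h)$. The \emph{coordinate function} $f(u)=u(1)$ satisfies $\ell_f=\ell$, because $\ell\in L_\ell$. Its translates separate the points of $L_\ell$. Finally, for any flow $X$ and continuous $f:X\to[0,1]$, sending $x$ to the function $g\mapsto f(g^{-1}x)$ is a continuous equivariant map $X\to L_{\ell_f}$.

\begin{theorem}\label{thm:char}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and let $G$ be any topological group. The following are equivalent:
\begin{enumerate}
\item $G$ has a universal flow of weight $\leq\kappa$.
\item $G$ has at most $\kappa$ pseudonorms of density $\leq\kappa$.
\end{enumerate}
If $G$ has weight $\leq\kappa$, they are also equivalent to:
\begin{enumerate}
\item[(3)] For every neighborhood $V$ of $1$, fewer than $\kappa$ sets $VgV$ cover $G$.
\end{enumerate}
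\end{theorem}

Theorem~\ref{thm:groups} is the case $\kappa=\cc$, since $2^{<\cc}=\cc$ implies that $\cc$ is regular (by K\"onig's theorem) and $\cc^{<\cc}=\cc$. For example, assume \ch. A discrete group of size $\aleph_1$ has no universal flow of weight $\leq\cc$, and neither does the Banach space $\ell^\infty$. The nonseparable group $\mathrm{Sym}(\w_1)$, with the topology of pointwise convergence, does have one.

Note that $\kappa$ is regular and $\kappa\geq\cc$. Let $\Lambda$ be the set of pseudonorms of density $\leq\kappa$. It is closed under finite maxima.

\begin{lemma}\label{lem:cover}
Suppose $|\Lambda|\leq\kappa$. If $\ell\in\Lambda$, $\e>0$ and $V=\{g:\ell(g)<\e\}$, then fewer than $\kappa$ sets $VgV$ cover $G$.
\end{lemma}

\begin{proof}
We may assume $\e\leq1$, and then $\e=1$ after replacing $\ell$ by $\min(1,\ell/\e)$. If the conclusion fails, choose recursively $g_\alpha$, for $\alpha<\kappa$, outside $VV$ and outside $Vg_\beta^{\pm1}V$ for all $\beta<\alpha$. As $V$ is symmetric, $g_\alpha\notin Vg_\beta^{\pm1}V$ whenever $\alpha\neq\beta$. For nonempty $S\sub\kappa$ put
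$$\rho_S(g)=\inf\{\ell(a)+\ell(b):g=ag_\alpha^{\pm1}b,\ \alpha\in S\},\qquad \ell_S=\min\big(\ell,\tfrac12+\rho_S\big).$$
The function $\rho_S$ is symmetric, and $\rho_S(gh)$ is at most $\ell(g)+\rho_S(h)$ and at most $\rho_S(g)+\ell(h)$. Together with $\ell\leq1$, this shows that $\ell_S$ is subadditive. Since $\ell_S\leq\ell$, we get $\ell_S\in\Lambda$. But $\ell_S(g_\alpha)$ equals $\frac12$ for $\alpha\in S$ and $1$ for $\alpha\notin S$. So $|\Lambda|\geq2^\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose $|\Lambda|\leq\kappa$. A product $P$ of fewer than $\kappa$ flows $L_\ell$, with $\ell\in\Lambda$, has at most $\kappa$ subflows.
\end{lemma}

\begin{proof}
Let $\mathcal F\sub C(P)$ consist of the coordinate functions of the factors. We construct sets $T_m\sub(G\mathcal F)^m$ of size $<\kappa$ whose translates under the diagonal action are norm dense in $(G\mathcal F)^m$. Let $T_0$ consist of the empty tuple.

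Given $(u_1,\dots,u_m)\in T_m$ and $f\in\mathcal F$, let $\ell=\max(\ell_{u_1},\dots,\ell_{u_m},\ell_f)$. By Lemma~\ref{lem:cover} there is $E\sub G$ of size $<\kappa$ such that, for every $\e>0$, each $g\in G$ can be written as $atb$ with $t\in E$ and $\ell(a),\ell(b)<\e$. For such $g$, the tuple $(u_1,\dots,u_m,gf)$ is within $\e$ of $(au_1,\dots,au_m,atf)$. So we may let $T_{m+1}$ consist of all the tuples $(u_1,\dots,u_m,tf)$ obtained in this way.

Let $Q$ be the set of rational polynomials evaluated at tuples in $\bigcup_mT_m$. Then $|Q|<\kappa$, and $GQ$ is dense in $C(P)$ by the Stone--Weierstrass theorem. A subflow $Y$ is determined by the seminorm $u\mapsto\sup_Y|u|$. This seminorm is continuous and invariant, so it is determined by its values on $Q$. There are at most $\cc^{<\kappa}\leq\kappa$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
$(1)\Rightarrow(2)$. Let $Z$ be universal. Each $L_\ell$ with $\ell\in\Lambda$ is a quotient of $Z$, so $\ell=\ell_f$ for some $f\in C(Z)$. Hence $|\Lambda|\leq|C(Z)|\leq\kappa^{\aleph_0}=\kappa$.

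$(2)\Rightarrow(1)$. We use J\'onsson's amalgamation method \cite{Jonsson}. Call a flow \emph{small} if it embeds in a product as in Lemma~\ref{lem:count}. Small flows have weight $\leq\kappa$, and are closed under fiber products and inverse limits of length $<\kappa$. A \emph{small extension} of a small flow $Z$ is a quotient map $Y\to Z$ with $Y$ small. Such a $Y$ embeds over $Z$ in $Z\times P$ for one of $\kappa$ many products $P$. So by Lemma~\ref{lem:count}, $Z$ has at most $\kappa$ small extensions up to isomorphism over $Z$.

Build a continuous inverse sequence $\langle Z_\beta:\beta<\kappa\rangle$ of small flows and quotient maps, with $Z_0$ a point. At step $\beta$, take a small extension $Y\to Z_\alpha$ with $\alpha\leq\beta$, and let $Z_{\beta+1}=Z_\beta\times_{Z_\alpha}Y$. The usual bookkeeping treats every small extension of every $Z_\alpha$. Thus:
\begin{itemize}
\item[$(*)$] for every small extension $Y\to Z_\alpha$ there are $\beta>\alpha$ and a quotient map $Z_\beta\to Y$ such that the composite $Z_\beta\to Z_\alpha$ is the bonding map.
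\end{itemize}
The limit $Z=\varprojlim Z_\beta$ has weight $\leq\kappa$.

Let $X$ be a flow of weight $\leq\kappa$, and let $f_\xi:X\to[0,1]$, for $\xi<\kappa$, be continuous functions that separate points. Let $X_\eta$ be the image of $X$ in $\prod_{\xi<\eta}L_{\ell_{f_\xi}}$. These small flows form a continuous inverse sequence with limit $X$, and $X_0$ is a point. We choose increasing $\alpha_\eta<\kappa$ and quotient maps $Z_{\alpha_\eta}\to X_\eta$ that commute with the bonding maps. At a successor step, apply $(*)$ to the small extension $Z_{\alpha_\eta}\times_{X_\eta}X_{\eta+1}\to Z_{\alpha_\eta}$ and project onto $X_{\eta+1}$. At a limit step, take limits; surjectivity is preserved by compactness. The limit of all these maps is a quotient map $Z\to X$.

Now suppose $G$ has weight $\leq\kappa$. Then every pseudonorm is in $\Lambda$, so $(2)\Rightarrow(3)$ by Lemma~\ref{lem:cover}. Assume (3). Fix a neighborhood base $\mathcal V$ at $1$ of size $\leq\kappa$, and for $V\in\mathcal V$ fix $E_V$ of size $<\kappa$ with $VE_VV=G$. Given a pseudonorm $\ell$, choose $V_n\in\mathcal V$ on which $\ell<2^{-n}$. If $g\in V_ntV_n$ then $|\ell(g)-\ell(t)|\leq2^{1-n}$. So $\ell$ is determined by the sequence $\langle V_n\rangle$ and its values on $\bigcup_nE_{V_n}$. This leaves at most $\kappa^{\aleph_0}\cdot\cc^{<\kappa}=\kappa$ possibilities.
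\end{proof}

\section{Autohomeomorphisms of $\w^*$ (and automorphisms of $\pwmf$)}\label{sec:auto}

\subsection{Trivial flows}

The counterexample in the introduction generalizes as follows.

\begin{lemma}\label{lem:graph}
Consider a graph on $\w$, and an uncountable almost disjoint family of infinite sets, each joined to its complement by only finitely many edges. Then some member of the family is, modulo a finite set, a union of finite components.
\end{lemma}

\begin{proof}
A subset of a component is determined by its boundary edges and by whether it contains one fixed vertex. So each component has only countably many subsets with finite boundary, and therefore has infinite intersection with only countably many members of the family. Hence some member $A$ meets every component in a finite set. Since $A$ has finite boundary, it splits only finitely many components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
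$(1)\Rightarrow(2)$. Write $G$ as an increasing union of finite subgroups $G_m$. Given a flow $X$ of weight $\leq\aleph_1$, take $A$, $e_n$, $n_k$ and $x_k$ as in the proof of the Main Theorem, with $\Gamma=G$. Put
$$\nu(g,k)=\begin{cases}n_k&\text{if }g\in G_k,\\ \min\{m:g\in G_m\}&\text{otherwise,}\end{cases}\qquad \tilde f(g,k)=e_{\nu(g,k)}(f)(gx_k).$$
The function $\nu$ is finite-to-one. For $\gamma\in G_m$ we have $\nu(\gamma^{-1}g,k)=\nu(g,k)$ outside the finite set $G_m\times m$. By \eqref{eq:hom}, $f\mapsto\tilde f$ therefore induces an equivariant unital homomorphism from $A$ into $\ell^\infty(G\times\w)/c_0=C((G\times\w)^*)$. It is contractive by \eqref{eq:norm}, and the values $\tilde f(1,k)$ show that it is isometric. So it extends to the required embedding of $C(X)$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose a finite symmetric set $S\sub G$ generates an infinite subgroup. By K\"onig's lemma there are distinct $h_0,h_1,\ldots\in G$ with $h_{i+1}=s_ih_i$ and $s_i\in S$. Let $U_s=\{h_i:s_i=s\}$ and $U=\bigcup_sU_s$. The sets $U_s$ partition $U$, and the sets $sU_s$ partition $U\setminus\{h_0\}$. Let $Y$ be the Stone space of the countable algebra generated by the left translates of the $U_s$, and regard these sets as clopen subsets of $Y$. Let $X$ be the one-point compactification of $Y\times\w_1$, where $\w_1$ is discrete and $G$ acts on the first coordinate. This flow has weight $\aleph_1$.

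Suppose $\pi:\w^*\to X$ is a quotient map, where each $s\in S$ acts on $\w^*$ through a mod-finite permutation $p_s$. Form the graph with edges $\{d,p_s(d)\}$, and choose $A_\alpha\sub\w$ with $A_\alpha^*=\pi^{-1}(Y\times\{\alpha\})$. These sets satisfy the hypotheses of Lemma~\ref{lem:graph}, so we may assume that some $A_\alpha$ is a union of finite components. Choose disjoint sets $B_s\sub A_\alpha$ with $B_s^*=\pi^{-1}(U_s\times\{\alpha\})$, and let $B=\bigcup_sB_s$.

Let $\sigma$ agree with $p_s$ on $B_s$. Apart from finitely many points, $\sigma$ is an injection of $B$ into itself. Its range omits an infinite subset of $B$, corresponding to $\{h_0\}\times\{\alpha\}$. But $\sigma$ preserves components. For almost all components $C\sub A_\alpha$ it therefore maps the finite set $B\cap C$ injectively into itself, hence onto itself. So its range omits only finitely many points of $B$, a contradiction.
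\end{proof}

\begin{proof}[Proof of part (1) of the dual form]
Assume \ch. By the Main Theorem there is a $\Z$-flow on $\w^*$ that is universal for weight $\leq\cc$, and its Stone dual is a universal automorphism. Suppose some universal automorphism embeds in a trivial one. Then this particular one does too, so a trivial $\Z$-flow has all flows of weight $\leq\aleph_1$ as quotients. This contradicts Theorem~\ref{thm:lf}.
\end{proof}

\subsection{Liftings under \oca}

We use Todor\v{c}evi\'c's Open Coloring Axiom \oca: every open graph on a separable metrizable space either has an uncountable clique or is a countable union of independent sets. We quote three of its consequences.
\begin{itemize}
\item[(a)] Every subset of $\w^\w$ of size $\aleph_1$ is bounded modulo finite \cite{Tod}.
\item[(b)] Every automorphism of $\pwmf$ is trivial \cite[Theorem 1]{DFV}.
\item[(c)] For every Boolean homomorphism $\Theta:\PP(\w)\to\pwmf$ there are a continuous $F:\PP(\w)\to\PP(\w)$ and a nonmeager ideal $\I$ such that $\Theta(S)=[F(S)]$ for all $S\in\I$ \cite[Theorem 4.1]{Biba}.
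\end{itemize}
Statement (c) is a form of Farah's lifting theorem \cite{AQ}, and it does not require $\Theta$ to vanish on finite sets. All our ideals contain the finite sets. By a theorem of Jalali-Naini and Talagrand (see \cite[Theorem 3.10.1]{AQ}), an ideal is nonmeager if and only if every sequence of disjoint finite sets has an infinite subsequence whose union is in the ideal.

For partial functions on $\w$, we write $h=^*h'$ if they have the same domain and values outside a finite set. The next lemma is essentially known (see \cite{AQ,Biba}); we derive it from (c) in the form that we need.

\begin{lemma}[\oca]\label{lem:code}
Let $I$ be countably infinite, and let $\Theta:\PP(I)\to\pwmf$ be a homomorphism, not necessarily unital. There is a partial function $h$ from $\w$ to $I$, unique up to $=^*$, such that $\Theta(S)=[h^{-1}(S)]$ for all $S$ in some nonmeager ideal.
\end{lemma}

\begin{proof}
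We may assume $I=\w$. Restricting to a representative of $\Theta(I)$, we may also assume that $\Theta$ is unital. Take $F$ and $\I$ from (c). The set of pairs $(S,T)$ with
$$F(S)\triangle F(T)=^*F(S\triangle T)\qquad\text{and}\qquad F(S)\cap F(T)=^*F(S\cap T)$$
is $F_\sigma$ and contains $\I\times\I$, so it is nonmeager by the Kuratowski--Ulam theorem. Let $\chi_d(S)\in\Z/2$ indicate whether $d\in F(S)$. One of the closed pieces of this $F_\sigma$ set has interior. So there are $m,N\in\w$ and $s,t\sub N$ such that for all $d\geq m$ and all $S,T\sub\w\setminus N$,
\begin{align*}
\chi_d(s\cup S)+\chi_d(t\cup T)&=\chi_d((s\triangle t)\cup(S\triangle T)),\\
\chi_d(s\cup S)\cdot\chi_d(t\cup T)&=\chi_d((s\cap t)\cup(S\cap T)).
\end{align*}
By the first equation, $\chi_d(s\cup S)+\chi_d(s)=\chi_d(t\cup S)+\chi_d(t)$, and this is an additive function of $S$. Being continuous, it equals $|S\cap w_d|\bmod2$ for a finite $w_d\sub\w\setminus N$. Suppose $i\neq j$ are in $w_d$. As $S$ ranges over $\{\emptyset,\{i\}\}$ and $T$ over $\{\emptyset,\{j\}\}$, the right side of the second equation is constant and the left side is not. Hence $|w_d|\leq1$.

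Let $h(d)$ be the element of $w_d$ when there is one. If $S\in\I$ and $S\sub\w\setminus N$, then $h^{-1}(S)=^*F(s\cup S)\triangle F(s)$, which represents $\Theta(S)$. Choose disjoint representatives of $\Theta(\{n\})$ for $n<N$, and redefine $h$ to be $n$ on the $n$th one. This changes each of the sets $h^{-1}(S)$ just considered only finitely. Now $h$ works on all of $\I$.

For uniqueness, suppose $h$ and $h'$ both work but disagree on an infinite set $\Delta$. We may assume $h$ is defined on all of $\Delta$. Since $h^{-1}(i)=^*h'^{-1}(i)$ for each $i$, both functions are finite-to-one on $\Delta$. So we can choose $d_0,d_1,\ldots\in\Delta$ such that the values $h(d_k)$ are distinct and differ from all values $h'(d_j)$. Some infinite $S\sub\{h(d_k):k\in\w\}$ lies in both ideals. Then $h^{-1}(S)\setminus h'^{-1}(S)$ is infinite although both sets represent $\Theta(S)$, which is absurd.
\end{proof}

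For the rest of this subsection, assume \oca\ and fix a unital homomorphism $\Phi:\PP(2^\w)\to\pwmf$. We will attach to $\Phi$ a sequence of points of $2^\w$ that is unique modulo a finite set.

Let $\A$ be an infinite family of disjoint nonempty clopen subsets of $2^\w$. Write $h_\A$ for the partial function from $\w$ to $\A$ that Lemma~\ref{lem:code} assigns to the homomorphism $S\mapsto\Phi(\bigcup S)$ on $\PP(\A)$. Uniqueness and the criterion for nonmeagerness give two rules.
\begin{itemize}
\item[(C1)] If $\B\sub\A$ is infinite, then $h_\B=^*h_\A\restriction h_\A^{-1}(\B)$.
\item[(C2)] Suppose $\B$ arises by cutting each member of $\A$ into finitely many clopen pieces. Then, outside a finite set, $h_\A$ and $h_\B$ have the same domain and $h_\B(d)\sub h_\A(d)$.
\end{itemize}
For a sequence $x=\langle x_d:d\in\w\rangle$ in $2^\w$, let $x_\A(d)$ be the member of $\A$ that contains $x_d$, if there is one.

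\begin{definition}
A \emph{fan at} $z\in2^\w$ is an infinite family of disjoint nonempty clopen subsets of $2^\w\setminus\{z\}$, almost all of which lie in any given neighborhood of $z$. A sequence $x$ is \emph{admissible} if $\Phi(a)=[\{d:x_d\in a\}]$ for every clopen $a$. It is \emph{exact at} $z$ if it is admissible and $x_\A=^*h_\A$ for every fan $\A$ at $z$.
\end{definition}

Admissible sequences exist: choose representatives $B_j$ of $\Phi(\{y:y(j)=1\})$, and let $x_d(j)=1$ just when $d\in B_j$. If $x$ is admissible, then $x_\A^{-1}(a)=^*h_\A^{-1}(a)$ for each single $a\in\A$. This gives a third rule.
\begin{itemize}
\item[(C3)] For admissible $x$, whether $x_\A=^*h_\A$ is unaffected by deleting finitely many members of $\A$.
\end{itemize}
The \emph{rings} around $z$ are the sets $R_i=\{y:y\restriction i=z\restriction i,\ y(i)\neq z(i)\}$. The next proof is a standard uniformization argument, of the kind used in \cite{Tod,DH2}.

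\begin{lemma}\label{lem:local}
For every $z\in2^\w$, some sequence is exact at $z$.
\end{lemma}

\begin{proof}
For $f\in\w^\w$, let $\A_f$ be the fan obtained by cutting each ring $R_i$ into cylinders of length $i+1+f(i)$, and write $h_f=h_{\A_f}$. Thus $\A_0$ is the family of rings. By (C2) we may arrange that all the $h_f$ have the same domain $E$ and that $h_f(d)\sub h_0(d)$ for every $d\in E$. If $f\leq g$ everywhere, then $h_g(d)\sub h_f(d)$ for almost all $d\in E$.

Join $f$ to $g$ if $h_f(d)\cap h_g(d)=\emptyset$ for some $d\in E$. This graph is open when $f$ is identified with $(f,h_f)\in\w^\w\times(2^{<\w})^E$. It has no uncountable clique. Indeed, by (a) every uncountable set has an uncountable subset that lies everywhere below a single $g$. For $f$ in this subset, $h_g(d)\sub h_f(d)$ outside a finite set of $d$. Two distinct such $f$ have the same exceptional set and the same values of $h_f$ on it, and these two are not joined.

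By \oca, $\w^\w$ is a countable union of independent sets. One of them, $H$, is dominating. There is $m$ such that every $f$ lies below some member of $H$ at all $i\geq m$. (Otherwise pick a counterexample $f_m$ for each $m$; then no member of $H$ dominates $i\mapsto\max_{m\leq i}f_m(i)$.) Let $E_i=h_0^{-1}(R_i)$, and fix an admissible sequence $y$. Define $x$ as follows:
\begin{itemize}
\item if $d\notin E$, let $x_d=z$;
\item if $d\in E_i$ with $i<m$, let $x_d=y_d$;
\item if $d\in E_i$ with $i\geq m$, choose $x_d\in\bigcap_{g\in H}h_g(d)$.
\end{itemize}
The last choice is possible because these cylinders intersect pairwise.

We claim that $x_{\A_f}=^*h_f$ for every $f$. Off $E$ both sides are undefined. On $\bigcup_{i<m}E_i$ only finitely many members of $\A_f$ are involved, so the claim follows from the admissibility of $y$. For the other $d$, choose $g\in H$ above $f$ at all $i\geq m$, and let $g'=\max(f,g)$. For almost all these $d$ we have $h_{g'}(d)\sub h_f(d)\cap h_g(d)$. The cylinders $h_{g'}(d)$ and $h_g(d)$ have the same length, so $x_d\in h_g(d)=h_{g'}(d)\sub h_f(d)$. This proves the claim.

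Every clopen set that omits $z$ is a finite union of members of some $\A_f$, so $x$ is admissible. If $\A$ is a fan at $z$, each ring meets only finitely many members of $\A$. So for some $f$, every member of $\A$ is a finite union of members of $\A_f$. Now (C1) and (C2) give $x_\A=^*h_\A$.
\end{proof}

The following lemma lets us pass from local to global exactness.

\begin{lemma}\label{lem:open}
The set of points at which a given sequence is exact is open.
\end{lemma}

\begin{proof}
Suppose $x$ is exact at $z$, but not at points $z_i$ lying in distinct rings $R_{n_i}$ around $z$. Choose fans $\A_i$ at $z_i$ with $x_{\A_i}\neq^*h_{\A_i}$. By (C3) we may assume that all members of $\A_i$ lie in $R_{n_i}$. Let $\A=\bigcup_i\A_i$.

By (C1), for each $i$ there are infinitely many $d$ such that, for some $a\in\A_i$, exactly one of the statements $h_\A(d)=a$ and $x_d\in a$ is true. Choose such a pair $(d_i,a_i)$ for each $i$, with the $d_i$ distinct. Then $\B=\{a_i:i\in\w\}$ is a fan at $z$. By (C1) again, $x_\B$ and $h_\B$ disagree at almost all the $d_i$. This contradicts exactness at $z$.
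\end{proof}

\begin{theorem}[\oca]\label{thm:exact}
There is a sequence that is exact at every point of $2^\w$. Any two such sequences agree at almost all indices.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:open} and compactness, there are a partition of $2^\w$ into clopen sets $W_1,\dots,W_k$ and sequences $x^1,\dots,x^k$ with $x^j$ exact throughout $W_j$. The sets $D_j=\{d:x^j_d\in W_j\}$ represent the elements $\Phi(W_j)$, so after finite changes they partition $\w$. Let $x$ agree with $x^j$ on $D_j$. Outside one fixed finite set of indices $d$, we have $x_d\in a\Leftrightarrow x^j_d\in a$ for all $j$ and all $a\sub W_j$. So $x$ is admissible, and by (C3) it is exact everywhere.

Suppose $x'$ is also exact everywhere, and $x_d\neq x'_d$ for all $d$ in an infinite set $E$. Shrinking $E$, we may assume that both sequences converge along $E$. By admissibility they have the same limit $z$. Shrinking again, and interchanging $x$ and $x'$ if necessary, we may assume that the points $x_d$, $d\in E$, lie in distinct rings around $z$. Choose a clopen subset $a_d$ of the ring of $x_d$ that contains $x_d$ but not $x'_d$. Then $\A=\{a_d:d\in E\}$ is a fan at $z$, and $x_\A$ and $x'_\A$ disagree throughout $E$. But both are $=^*h_\A$, a contradiction.
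\end{proof}

\subsection{Universal automorphisms under \oca}

For a mod-finite permutation $p$, write $p^*$ for the induced autohomeomorphism of $\w^*$ and $p^\uparrow$ for the automorphism $[B]\mapsto[p[B]]$. Let $s(n)=n+1$. Then $(\w^*,s^*)$ is a subflow of $\beta\Z$.

\begin{theorem}[\oca]\label{thm:nomap}
If $p$ has infinitely many finite cycles, there is no continuous equivariant map, surjective or not, from $(\w^*,p^*)$ to $\beta\Z$. In particular there is none to $(\w^*,s^*)$.
\end{theorem}

\begin{proof}
Such a map is dual to a homomorphism $\Psi:\PP(\Z)\to\pwmf$ with $\Psi(S+1)=p^\uparrow(\Psi(S))$. Let $T$ be a homeomorphism of $2^\w$ without periodic points, such as the odometer. Fix $z_0\in2^\w$ and put
$$\Phi(B)=\Psi(\{n\in\Z:T^nz_0\in B\})\qquad\text{for }B\sub2^\w.$$
Then $\Phi$ is a unital homomorphism and $\Phi(T[B])=p^\uparrow(\Phi(B))$.

Let $x$ be the sequence given by Theorem~\ref{thm:exact}. Put $x'_d=T^{-1}x_{p(d)}$, defining $x'_d$ arbitrarily at the finitely many $d$ outside the domain of $p$. The equivariance of $\Phi$ shows that $x'$ is admissible. If $\A$ is a fan at $z$, then $T\A=\{T[a]:a\in\A\}$ is a fan at $Tz$. By the uniqueness in Lemma~\ref{lem:code}, $h_\A$ agrees almost everywhere with $d\mapsto T^{-1}[h_{T\A}(p(d))]$. Since $x_{T\A}=^*h_{T\A}$, it follows that $x'_\A=^*h_\A$.

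Thus $x'$ is exact everywhere, and Theorem~\ref{thm:exact} gives $x_{p(d)}=Tx_d$ for almost all $d$. Some finite cycle of $p$ avoids the exceptions. It yields a periodic point of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (2) of the dual form]
Assume \oca\ and suppose there is a universal automorphism. By (b) it has the form $p^\uparrow$. The identity embeds in $p^\uparrow$, so there is an uncountable almost disjoint family of infinite sets $A$ with $p[A]=^*A$. By Lemma~\ref{lem:graph}, the graph with edges $\{d,p(d)\}$ has infinitely many finite components. Almost all of them are cycles of $p$, since the others contain a point outside its domain. But $s^\uparrow$ also embeds in $p^\uparrow$, so $s^*$ is a quotient of $p^*$. This contradicts Theorem~\ref{thm:nomap}.
\end{proof}

We can now answer the questions of \cite[Section 3.6]{Brian}. There $r$ is a permutation with one cycle of length $n!$ for each $n$, and $t$ is the shift on $\w\times\Z$. Under $\oca+\ma$, the automorphism induced by the disjoint sum of $t$ and $r$ is not universal. It is not provable in \zfc\ that there is an equivariant map from $r^*$ to $s^*$, by Theorem~\ref{thm:nomap}. Nor is it provable that every automorphism embeds in a trivial one, since this fails under \ch.

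Note also that under \oca, by (b) and Theorem~\ref{thm:lf}, no $\Z$-flow on $\w^*$ has all flows of weight $\leq\aleph_1$ as quotients. So the space in part (1) of the Main Theorem cannot be replaced by $\w^*$ in \zfc.

\begin{question}
Is it consistent that some trivial automorphism of $\pwmf$ is universal?
\end{question}

\section{Proof of the main lemma}\label{sec:proof}

Let $A$ be a structure in a countable language. We construct a finite reflection of $A$ in each of the two cases of Theorem~\ref{thm:lemma}.

\subsection{Structures of size $\leq\aleph_1$}

List all formulas with a distinguished variable $x$ as $\varphi_j(x,\bar y)$, $j\in\w$. Choose nonempty finite sets $F_0\sub F_1\sub\dots\sub A$ with the following property: if $j\leq m$, $\bar b$ is a tuple from $F_m$, and $A\models\exists x\,\varphi_j(x,\bar b)$, then $F_{m+1}$ contains a witness.

Enumerate $A$ without repetition as $\{a_\alpha:\alpha<\lambda\}$, where $\lambda\leq\w_1$. By recursion on $\alpha$ we define $e_n(a_\alpha)\in F_n$ for all $n$, so that:
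\begin{itemize}
\item[(H1)] for each $k$, $e_n(a_\alpha)\in F_{n-k}$ for almost all $n$;
\item[(H2)] every formula true of a tuple from $\{a_\beta:\beta\leq\alpha\}$ is true of its image under $e_n$ for almost all $n$.
\end{itemize}

At stage $\alpha$, list the countably many formulas with parameters in $\{a_\beta:\beta<\alpha\}$ that $a_\alpha$ satisfies. Let $\theta_k(x,\bar b_k)$ be the conjunction of the first $k$ of them, where $\theta_0$ is $x=x$. Fix $k$. For almost all $n$, the following three statements hold:
\begin{itemize}
\item $A\models\exists x\,\theta_k(x,e_n(\bar b_k))$, by (H2) at earlier stages (or trivially, if $\bar b_k$ is empty);
\item $e_n(\bar b_k)$ is a tuple from $F_{n-k-1}$, by (H1) at earlier stages;
\item $\theta_k$ is one of $\varphi_0,\dots,\varphi_{n-k-1}$.
\end{itemize}
For these $n$, the set $F_{n-k}$ contains a witness for $\theta_k(x,e_n(\bar b_k))$.

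For each $n$, let $k(n)$ be the largest $k\leq n$ for which $F_{n-k}$ contains such a witness; $k=0$ always qualifies. Let $e_n(a_\alpha)$ be a witness in $F_{n-k(n)}$. We have just seen that $k(n)\to\infty$, and this gives both (H1) and (H2) at $\alpha$.

At the end of the recursion the range of $e_n$ lies in the finite set $F_n$. By (H2), $\langle e_n\rangle$ is a finite reflection.

\subsection{Structures of size $<\pp$}

Since $\pp\leq\cc$, we may assume that $A\sub2^\w$. Fix a countable elementary substructure $A_0$ of $A$. Let $\mathcal M$ be the set of maps $A\to A_0$ of the form $a\mapsto u(a\restriction m)$, where $m\in\w$ and $u$ maps the binary strings of length $m$ into $A_0$. This set is countable, and its members have finite range. Whenever $A\models\varphi(\bar a)$, put
$$\mathcal M(\varphi,\bar a)=\{e\in\mathcal M:A\models\varphi(e(\bar a))\}.$$

Any finitely many of these sets have a common element. To see this, combine the formulas into one true statement $\varphi(\bar a)$ in which the entries of $\bar a$ are distinct. By elementarity, $A\models\varphi(\bar c)$ for some tuple $\bar c$ from $A_0$. The entries of $\bar a$ have distinct restrictions to some $m$, so some $e\in\mathcal M$ sends $\bar a$ to $\bar c$.

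Thus the sets $\mathcal M(\varphi,\bar a)\times\w$ are fewer than $\pp$ subsets of the countable set $\mathcal M\times\w$, and their finite intersections are infinite. Let $\{(e_n,k_n):n\in\w\}$ be an infinite pseudo-intersection, listed without repetition. Each $\mathcal M(\varphi,\bar a)$ contains $e_n$ for almost all $n$, so $\langle e_n\rangle$ is a finite reflection. \qed

\end{document}
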